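\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\ddd{\delta}
\newcommand\eee{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Tilings of the sphere by congruent quadrilaterals:\\ edge combination $a^3b$ without the edge-to-edge condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Wang found the $a^3b$-quadrilaterals with rational angles that tile the sphere edge-to-edge with all vertices of degree at least $3$. We remove both restrictions. Among quadrilaterals with no straight angle, the additional tiles are a family of half lunes and exactly three sporadic quadrilaterals, which tile with $8$, $20$ and $28$ copies. For concave $a^3b$-quadrilaterals we also remove the rationality assumption. One of the new tiles yields a tiling of the sphere by $84$ congruent triangles with angles $2\pi/7$, $3\pi/7$, $\pi/3$.

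{\it 2020 MR Subject Classification} 52C20, 05B45
\end{abstract}

\section{Introduction}

The edge-to-edge tilings of the sphere by congruent quadrilaterals, with all vertices of degree $\ge3$, are known. For the edge combination $a^3b$, Liao and Wang \cite{lw} settled the case of rational angles, and Liao, Qian, Wang and Xu \cite{lqwx} the remaining case. Independent treatments are due to Cheung and Luk \cite{cl} and to Cheung, Luk and Yan \cite{cly}. Without the edge-to-edge condition, there are results of Dawson \cite{d} on isosceles triangles, of Dawson and Doyle \cite{dd} on right triangles, and of Chen, Liang and Wang \cite{clw} on triangles with an irrational angle. Adams, Edgar, Hollander and Jacoby \cite{aehj} treated regular polygons. We know of no such classification for $a^3b$-quadrilaterals.

An \emph{$a^3b$-quadrilateral} is a simple spherical quadrilateral $ABCD$ with $AB=BC=CD=a$, $DA=b\ne a$, and angles $\aaa,\bbb,\ccc,\ddd$ at $A,B,C,D$; see Fig.\,\ref{quad}. Angles and lengths are in units of $\pi$, also inside trigonometric functions. The quadrilateral is \emph{rational} if its four angles are. We require that no angle equals $1$, since the tile would then be a triangle. To \emph{relabel} means to interchange $\aaa\leftrightarrow\ddd$ and $\bbb\leftrightarrow\ccc$.

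A \emph{tiling} is any covering of the sphere by $f\ge3$ congruent copies with disjoint interiors. A corner of one tile may lie inside an edge of another, and vertices of degree $2$ are allowed.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw (-2,0)--(-0.8,1.386)--(1,1.732)--(1.6,0);
\draw[line width=1.5] (-2,0)--(1.6,0);
\node[left] at (-2,0){\small$A$};\node[above] at (-0.8,1.386){\small$B$};
\node[above] at (1,1.732){\small$C$};\node[right] at (1.6,0){\small$D$};
\end{scope}}
\node at (-1.5,0.22){\small$\aaa$};\node at (-0.7,1.1){\small$\bbb$};
\node at (0.85,1.4){\small$\ccc$};\node at (1.3,0.25){\small$\ddd$};
\node at (-1.6,0.85){\small$a$};\node at (0.05,1.8){\small$a$};
\node at (1.55,0.9){\small$a$};\node at (-0.2,-0.3){\small$b$};
\draw[dashed] (5.2,1.386)--(6,0)--(7,1.732);
\node at (6,-0.3){\small$O$};
\end{tikzpicture}
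\caption{An $a^3b$-quadrilateral, and its subdivision when $\ccc=2\aaa$, $\bbb=2\ddd$.}\label{quad}
\end{figure}

\begin{theorem}\label{main}
A rational $a^3b$-quadrilateral admits a tiling if and only if, up to relabeling, it is listed in Table \ref{list}.
\end{theorem}

\begin{table}[htp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
$f$&$(\aaa,\bbb,\ccc,\ddd)$\\ \hline
$6$&$(1,8,4,3)/6$, $(12,4,6,2)/9$\\
$12$&$(2,10,3,6)/9$, $(1,21,5,8)/15$, $(4,9,5,17)/15$,\\
&$(9,28,10,23)/30$, $(3,16,10,41)/30$\\
$18$&$(3,20,4,13)/18$\\
$20$&$(5,32,6,23)/30$, $(1,16,6,43)/30$\\
$30$&$(1,42,4,17)/30$\\
$36$&$(5,4,7,3)/9$, $(15,6,10,7)/18$\\
even $\ge6$&$(\frac2f,\frac{4f-4}{3f},\frac4f,\frac{2f-2}{3f})$\\
even $\ge10$&$(\frac2f,\frac{2f-4}{3f},\frac4f,\frac{4f-2}{3f})$\\[2pt] \hline\hline
even $\ge4$&$(\frac2f-t,1+2t,1-2t,\frac2f+t)$, $t\in\mathbb Q$, $0<t<\min\{\frac2f,\frac13\}$ (half lunes)\\
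$8$&$(1,8,2,4)/6$\\
$20$&$(5,12,10,6)/15$\\
$28$&$(2,6,4,3)/7$\\ \hline
\end{tabular}
\caption{All rational $a^3b$-quadrilaterals that tile the sphere.}\label{list}
\end{table}

The entries above the double line are those of the main theorem of \cite{lw} that have no straight angle. That is, they are exactly the rational $a^3b$-quadrilaterals with an edge-to-edge tiling whose vertices have degree $\ge3$. The last three entries have no edge-to-edge tiling. The number of convex tiles rises from three to five.

In the concave case we need no assumption on the angles.

\begin{theorem}\label{concave}
A concave $a^3b$-quadrilateral with angle sum $2+\frac4f$, where $f\ge3$ is an integer, admits a tiling if and only if, up to relabeling, one of the following holds:
\begin{enumerate}
\item $f$ is even and $\ccc=\frac4f$;
\item $f$ is even and $\bbb+\ccc=2$;
\item $f=4$, and $\aaa+\bbb=2$ or $\bbb+\ddd=2$;
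\item $(\aaa,\bbb,\ccc,\ddd)=(1,8,2,4)/6$.
\end{enumerate}
\end{theorem}

Both theorems classify tiles. We do not enumerate all the tilings by each tile, and we leave open the case of convex quadrilaterals with an irrational angle.

\subsection*{Triangular tilings}
Coolsaet \cite{ck} observed that three triangles with angles $\aaa,\ddd,\frac13$, placed with their angles $\frac13$ at a point $O$, form the quadrilateral $(\aaa,2\ddd,2\aaa,\ddd)$ on the right of Fig.\,\ref{quad}. The three new sporadic tiles have this form, which also shows that they exist. Subdividing the last one, we find that the scalene triangle with angles $\frac27,\frac37,\frac13$ tiles the sphere with $84$ copies.

\subsection*{Outline of the paper}
Section \ref{basic} collects counting and geometric facts, and Section \ref{constr} constructs the tilings. Section \ref{convex} goes through Coolsaet's list of convex rational quadrilaterals. Sections \ref{seca} and \ref{secb} prove necessity in Theorem \ref{concave}. Their starting point is that all but at most four vertices contain a reflex angle. Section \ref{rat} selects the rational concave tiles and completes Theorem \ref{main}. The local arguments combine the adjacent angle deduction of Wang and Yan \cite{wy1} with the study of overhanging edges in the manner of \cite{d,dd}.

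\section{Basic Facts}\label{basic}

Put $\eee=\frac4f$. We have $a<1$, since otherwise adjacent $a$-edges would meet twice. A \emph{vertex} of a tiling is a point where some tile has a corner. It is a \emph{half vertex} if it lies inside an edge, and a \emph{full vertex} otherwise. The corners there sum to $1$ or $2$, respectively. We write a vertex as the product of its corners, such as $\aaa\bbb^2$. Let $h$ be the number of half vertices and $v$ the number of full vertices.

\begin{lemma}\label{count}
In a tiling, $\aaa+\bbb+\ccc+\ddd=2+\eee$ and $2v+h=2f+4$. At most one angle of the tile exceeds $1$. If none does, then some full vertex has exactly three corners.
\end{lemma}
\begin{proof}
The first equality is the area formula, and the second follows by adding all corners. Two reflex angles would give $v\ge2f$, so $f\le2$. If the tile is convex and no full vertex has three corners, then $4f\ge4v+2h=4f+8$.
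\end{proof}

We name an edge from the vertex under discussion. Thus $AB$ starts at a corner $\aaa$ and has $\bbb$ at its far end. Two neighboring corners at a vertex have edges along a common ray, and we say that these edges \emph{face} each other. At a half vertex, the two outermost edges lie along the edge passing through the vertex. We call them \emph{base edges}.

An edge is \emph{matched} if it coincides with an edge of another tile. Facing edges of equal length are matched. An $a$-edge facing a $b$-edge is a \emph{mismatch}. In a mismatch, the far end of the shorter edge is a half vertex, and the shorter edge is a base edge there. Let $u$ be the number of unmatched $b$-edges, so that $u\equiv f\pmod2$. If $h=0$, all edges are matched.

\begin{lemma}\label{edges}
Every tiling has the following properties.
\begin{enumerate}
\item There are at most $2h$ mismatches. A vertex with an odd total number of $\aaa$ and $\ddd$ is an end of an unmatched $b$-edge, and has a mismatch if it is full.
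\item If an unmatched $b$-edge is a base edge at neither end, then $b=ka$ for an integer $k\ge2$.
\item If $a<b$, then every unmatched $b$-edge has a half vertex inside it. Hence $u\le h$.
\item If $u=0$ and $h>0$, then both ends of some $a$-edge are half vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Different mismatches give different pairs (half vertex, base edge), and matched $b$-edges come in pairs at each vertex. This proves (1). In (2), the edges on the other side of the $b$-edge partition it. A $b$-edge with no half vertex inside is contained in one edge on its other side, which proves (3). In (4), the edge through a half vertex and the two base edges are unmatched, so all have length $a$. The ends of the first therefore lie inside the other two.
\end{proof}

Equations \eqref{e1} and \eqref{e3} below are due to Coolsaet \cite{ck} in the convex case; see \cite{cly,lw} for the general case. We include a derivation that fixes the signs.

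\begin{lemma}\label{trig}
Every $a^3b$-quadrilateral satisfies
\begin{align}
\sin\ddd&=\cos a\,(1-\cos\bbb)\sin\aaa-\sin\bbb\cos\aaa,\label{e1}\\
\sin b\sin\aaa&=\sin a\,\bigl(\cos a\,(1-\cos\ccc)\sin\bbb-\sin\ccc\cos\bbb\bigr),\label{e2}\\
\frac{\sin(\aaa-\frac\ccc2)}{\sin\frac\ccc2}&=\frac{\sin(\ddd-\frac\bbb2)}{\sin\frac\bbb2},\label{e3}\\
(\cos a-\cos b)\sin\aaa&=\sin^2a\,(1-\cos\ccc)\sin(\bbb-\ddd).\label{e4}
\end{align}
In particular, the angles determine the quadrilateral.
\end{lemma}
\begin{proof}
Let $N$ be the inner unit normal of $DA$. Then $N\cdot B=\sin a\sin\aaa$ and $N\cdot C=\sin a\sin\ddd$. At $B$, the components of $N$ along the direction of $AB$ and its inner normal are $\cos a\sin\aaa$ and $-\cos\aaa$. Turning through $1-\bbb$ and moving to $C$ gives \eqref{e1}. The same calculation starting from $AB$ gives \eqref{e2}.

The component of $N$ along the inner normal of $BC$ is $\cos\aaa\cos\bbb-\cos a\sin\aaa\sin\bbb$. By \eqref{e1} this is $-\cos\aaa-\cot\frac\bbb2\sin\ddd$. It is unchanged by relabeling, so
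\begin{equation}\label{e5}
\cos\aaa-\cos\ddd=\cot\tfrac\ccc2\sin\aaa-\cot\tfrac\bbb2\sin\ddd,
\end{equation}
which is \eqref{e3}. Finally, the extended cosine law \cite[Lemma 13]{lw} reads
\[
\cos a-\cos b=\sin^2a\,\bigl((1-\cos\bbb)(1-\cos\ccc)\cos a-\sin\bbb\sin\ccc\bigr).
\]
Multiplying by $\sin\aaa$ and using \eqref{e1} and \eqref{e5} gives \eqref{e4}.
\end{proof}

\begin{lemma}\label{ineq}
Suppose that at most one angle exceeds $1$.
\begin{enumerate}
\item If none does, then $b<3a$, $\bbb+2\ccc>1$, and $a<b$ is equivalent to $\aaa<\ccc$.
\item If $\aaa>1$, then $\ddd<\bbb<\ccc$, $\aaa<1+\ccc$, $\aaa+\ddd<2$ and $b<a$.
\item If $\bbb>1$, then $\aaa<\ccc$, $\aaa<\ddd$, $\bbb<1+\ddd$ and $a<b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the triangle inequality and \cite[Lemmas 3 and 4]{lw}. In a simple $a^3b$-quadrilateral, $\aaa>\ddd$ is equivalent to $\bbb<\ccc$ \cite[Lemma 3]{wy2}. This gives $\bbb<\ccc$ in (2).

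Subtracting $1$ from \eqref{e3} shows that $\cos\frac\aaa2\sin\frac{\aaa-\ccc}2$ and $\cos\frac\ddd2\sin\frac{\ddd-\bbb}2$ have the same sign. This gives $\ddd<\bbb$ in (2) and $\aaa<\ccc$ in (3). Adding $1$ shows that $\cos\frac{\aaa-\ccc}2$ and $\cos\frac{\ddd-\bbb}2$ have the same sign, which gives $\aaa<1+\ccc$ and $\bbb<1+\ddd$. The sign of the right side of \eqref{e5} gives $\aaa+\ddd<2$ in (2) and $\aaa<\ddd$ in (3).

By \eqref{e4}, we have $\cos b<\cos a$ in (3), so $a<b$. In (2) we have $\cos b>\cos a$, and it remains to exclude $b>1$. Both $A$ and $D$ lie in one open hemisphere bounded by the great circle $BC$. If $b>1$, then the edge $AD$ contains both points where the great circles $AD$ and $BC$ meet. One of these is on the edge $BC$, since $N\cdot B<0<N\cdot C$. This contradicts simplicity.
\end{proof}

For a concave tile, a vertex is \emph{reflex} if it contains the reflex angle, and \emph{free} otherwise.

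\begin{lemma}\label{free}
A tiling by a concave tile has $f$ reflex vertices, and the corners at its free vertices sum to $4$. In particular $h\in\{0,2,4\}$. Moreover:
\begin{enumerate}
\item An angle that appears at no reflex vertex is at most $\eee$. If it equals $\eee$, then no other corner appears at a free vertex.
\item An angle greater than $\frac12$ appears at most $6-\frac h2$ times at free vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The reflex corners lie at distinct full vertices. By Lemma \ref{count}, there are $2-\frac h2$ other full vertices. Part (1) holds because each angle appears $f$ times. An angle greater than $\frac12$ appears at most three times at a full vertex and once at a half vertex, which gives (2).
\end{proof}

Finally, link two unmatched edges if they overlap in an arc, and call the connected components \emph{faults}. A fault consists of two rows of edges of equal total length, on the two sides of a great circle. Consecutive edges of a row meet at a half vertex, so a fault has at most $h+2$ edges. Either the rows close up, or the fault has two ends, each of them a mismatch.

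\section{Constructions}\label{constr}

\subsection*{Tilings from gluings}
Suppose that copies of a quadrilateral are glued isometrically along their boundaries into a connected closed surface, and that the total angle at each point is $2$ divided by a positive integer. The result is a compact spherical orbifold. It is therefore the quotient of the sphere by a finite group of isometries \cite[Chapter 13]{th}, and the copies lift to a tiling.

Table \ref{glue} gives such gluings. Subscripts number the copies. The path $XY\cdot ZW$ is $XY$ followed by $ZW$. The sign $\sim$ glues two paths in the directions written. Brackets fold a path onto itself at its midpoint, which then has total angle $1$. In each row, every edge is used exactly once.

The last column lists the resulting classes of corners. An overlined class sums to $1$ and is glued to an interior point of an edge. The classes in parentheses sum to $\frac4f$, and all the others sum to $2$. Thus each row gives a tiling, with $f$ even in the first two rows. This proves sufficiency in Theorem \ref{concave}, and shows that $(2,6,4,3)/7$ is a tile. The first row is the $2$-layer earth map tiling of \cite{lw}, which is edge-to-edge with vertices $\aaa\bbb\ddd$ and $\ccc^{f/2}$.

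\begin{table}[htp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
tile&gluing&classes of corners\\ \hline
$\ccc=\frac4f$&$CB\sim CD$, $[AB]$, $[AD]$&$\aaa\bbb\ddd$, $(\ccc)$\\ \hline
$\bbb+\ccc=2$&$AB\sim DC$, $[BC]$, $[AD]$&$\bbb\ccc$, $(\aaa\ddd)$\\ \hline
$f=4$, $\aaa+\bbb=2$&$[AB]$, $[CD]$, $[AD\cdot CB]$&$\aaa\bbb$, $\overline{\ccc\ddd}$\\ \hline
$f=4$, $\bbb+\ddd=2$&$AB\sim CD$, $[DA\cdot CB]$&$\bbb\ddd$, $\overline{\aaa\ccc}$\\ \hline
$(1,8,2,4)/6$&$B_1C_1\sim D_2C_2$, $C_1D_1\sim B_2A_2$,&$\bbb_1\ddd_2$, $\bbb_2\ccc_1\ccc_2$,\\
&$[A_1D_1]$, $[B_2C_2]$, $[B_1A_1\cdot A_2D_2]$&$\overline{\aaa_1\ddd_1\aaa_2}$\\ \hline
$(2,6,4,3)/7$&$A_1B_1\sim B_2A_2$, $A_4D_4\sim D_5A_5$,&$\aaa_1\bbb_2\bbb_4$, $\aaa_3\bbb_3\bbb_5$,\\
&$B_2C_2\sim B_4C_4$, $B_3C_3\sim B_5C_5$,&$\aaa_2\bbb_1\ddd_6\ddd_7$,\\
&$C_2D_2\sim B_7C_7$, $C_3D_3\sim B_6C_6$,&$\bbb_7\ccc_2\ccc_4$, $\bbb_6\ccc_3\ccc_5$,\\
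&$C_4D_4\sim B_7A_7$, $C_5D_5\sim B_6A_6$,&$\overline{\ddd_1\ccc_1}$, $\overline{\ddd_2\ccc_7}$, $\overline{\ddd_3\ccc_6}$,\\
&$A_1D_1\cdot C_1B_1\sim B_4A_4\cdot A_6D_6$,&$\overline{\aaa_4\ddd_5\aaa_6}$, $\overline{\aaa_5\ddd_4\aaa_7}$\\
&$A_3D_3\cdot C_6D_6\sim B_5A_5\cdot A_7D_7$,&\\
&$[C_1D_1]$, $[A_3B_3]$, $[A_2D_2\cdot C_7D_7]$&\\ \hline
\end{tabular}
\caption{Gluings that lift to tilings.}\label{glue}
\end{table}

\subsection*{The tile $(5,12,10,6)/15$}
Cut each face of the spherical regular dodecahedron from its center into five triangles with angles $\frac25,\frac13,\frac13$. Take two neighboring triangles of a face, and the triangle across the outer edge of one of them. As in Fig.\,\ref{quad}, these three form the tile.

Rotation about the axis of the top and bottom faces divides the $60$ triangles into $12$ orbits. Call them $n$ for the top face, $s$ for the bottom face, $u_0,\dots,u_4$ in cyclic order for the five upper faces, and $l_0,\dots,l_4$ in cyclic order for the five lower faces. Choose the names so that $u_0,u_2,u_3,l_0$ border $n,l_2,l_3,s$, respectively, across edges of the dodecahedron. Then the triples
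\[
\{n,u_0,u_1\},\quad\{u_2,l_2,l_1\},\quad\{l_3,u_3,u_4\},\quad\{s,l_0,l_4\}
\]
and their rotations give a tiling with $20$ tiles.

\subsection*{Half lunes}
Let $\bbb$ be the only reflex angle. If $\bbb+\ccc=2$, then \eqref{e5} gives $\tan\frac{\ddd-\aaa}2=\cot\frac\ccc2$, so $\ddd-\aaa=\bbb-1$. In this case, and also when $\aaa+\bbb+\ddd=2$, we have $\sin\ddd=-\sin(\aaa+\bbb)$. Then \eqref{e1} and \eqref{e2} become
\begin{equation}\label{e6}
\cos a=\frac{-\cos\bbb}{1-\cos\bbb},\qquad
\sin b\sin\aaa=-\sin a\cos\bbb\,(1-\cos\ccc)\bigl(\cot\tfrac\bbb2+\cot\tfrac\ccc2\bigr).
\end{equation}
So $\bbb+\ccc=2$ implies $b=1$, and the angles are $(\frac2f-t,1+2t,1-2t,\frac2f+t)$ with $t>0$. The conditions $\aaa>0$ and $\cos a>-1$ give $t<\frac2f$ and $t<\frac13$.

Every such $t$ occurs for $f\ge4$. Take a lune of angle $\frac4f$ with tips $A,D$, and define $a$ by \eqref{e6}. Put $B$ and $C$ on the meridians at angles $\frac2f-t$ and $\frac2f+t$ from one side, with $AB=DC=a$. The cosine law gives $BC=a$. The half turn about the center of the lune exchanges the two parts cut out by the path $ABCD$.

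\section{Convex case $\aaa,\bbb,\ccc,\ddd<1$}\label{convex}

Consider a tiling by a convex rational tile. If $h=0$, then the tiling is edge-to-edge with all degrees $\ge3$, and the tile is in Table \ref{list} by \cite{lw}. So we assume $h>0$.

We use Coolsaet's classification \cite[Theorem 3.2]{ck}, reproduced in \cite[Section 3]{lw}. Up to relabeling, the tile is one of $29$ sporadic quadrilaterals or belongs to one of the six families in the headings below. (His remaining family has $a=b$.) Since $b<3a$, Lemma \ref{edges}(2) can only give $b=2a$. The appendix shows that $b\ne2a$ in the four places where we need numerical values.

\subsection*{Sporadic cases}
Of the $29$ quadrilaterals, $17$ have angle sum $2+\frac4f$ with $f$ an integer. Five of these allow the full vertex with three corners required by Lemma \ref{count}. One is the relabeling $(23,10,28,9)/30$ of an entry of Table \ref{list}. The angles $(25,16,22,17)/30$ and $(17,16,26,11)/30$ allow no half vertex. For $(21,8,26,7)/30$, the only vertex containing $\aaa$ is $\aaa\bbb^4\ddd$. For $(11,7,9,8)/15$, the only vertex containing $\ccc$ is $\bbb^3\ccc$. In both cases $\bbb$ would appear more than $f$ times.

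\subsection*{Case 1. $(\aaa,\bbb,\bbb,\aaa)$}
Here we write $\aaa$ for $\ddd$ and $\bbb$ for $\ccc$. Since $\aaa+\bbb>1$, half vertices contain only the smaller angle, which is therefore $\frac1k$ with $k\ge2$. A full vertex with three corners contains the larger angle at least twice.

Suppose $\bbb<\aaa$. By Lemma \ref{ineq}(1), $b<a$ and $\bbb=\frac12$. Lemma \ref{edges}(2) gives $u=0$, so $\aaa^3$ is not a vertex. Hence $\aaa^2\bbb$ is a vertex and $\aaa=\frac34$. Then \eqref{e1} and \eqref{e4} give $\cos b=1$, a contradiction.

Suppose $\aaa<\bbb$, so that $a<b$. If $\bbb^3$ is a vertex, then $\aaa=\frac12$, and no vertex contains both $\aaa$ and $\bbb$. Each corner of $\bbb^3$ has one edge ending at $\aaa$ and one ending at $\bbb$. As $3$ is odd, two edges of different kinds are matched, a contradiction.

Otherwise $\bbb=1-\frac1{2k}$ and $f=4k$. The only vertex containing $\bbb$ is $\aaa\bbb^2$, which therefore appears $f$ times. Lemma \ref{count} gives $h\le4$, and Lemma \ref{edges}(1) gives $f\le2h$. So $k=2$, and all eight base edges are shorter edges of mismatches. By Lemma \ref{edges}(2), $b=2a$, which is false for $(2,3,3,2)/4$.

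\subsection*{Case 2. $(\frac{3\ccc}2,\frac13,\ccc,\frac23-\frac\ccc2)$, $\frac12<\ccc<\frac23$}
The only possible half vertex is $\bbb^3$. Since $b<a$, Lemma \ref{edges}(2) gives $u=0$. No edge has $\bbb$ at both ends, contrary to Lemma \ref{edges}(4).

\subsection*{Case 3. $(\frac16+\frac\ccc2,2\ccc,\ccc,\frac12+\frac\ccc2)$, $\frac13<\ccc<\frac12$}
We have $\frac13<\aaa,\ccc<\frac12$ and $\bbb,\ddd>\frac23$, so there is no half vertex.

\subsection*{Case 4. $(\frac16+\frac\ccc2,2\ccc,\ccc,\frac12+\frac{3\ccc}2)$, $\frac4{15}<\ccc<\frac13$}
We have $\frac14<\aaa,\ccc<\frac13$, $\bbb=2\ccc$ and $\ddd=3\aaa$, so again there is no half vertex.

\subsection*{Case 5. $(\frac16+\frac\ccc2,2-2\ccc,\ccc,\frac32-\frac{3\ccc}2)$, $\frac12<\ccc<\frac56$}
The angles are $(\frac7{12}-\frac1f,\frac13+\frac4f,\frac56-\frac2f,\frac14+\frac3f)$ with $f>6$. All exceed $\frac14$, so a half vertex has two or three corners. Solving for $f$ gives $f\in\{12,24,36,60,132\}$. The value $12$ belongs to Case 1, and $36$ gives $(5,4,7,3)/9$ in Table \ref{list}. The other three quadrilaterals are
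\[
(13,12,18,9)/24,\qquad(17,12,24,9)/30,\qquad(19,12,27,9)/33,
\]
and their only half vertices are $\bbb^2$, $\bbb\ddd^2$, $\bbb^2\ddd$, respectively. Reducing the numerators modulo $3$ shows that $\aaa$ appears only in $\aaa^3\ddd$. Thus $\aaa$ and $\ccc$ never meet, and neither appears at a half vertex.

Every edge has $\aaa$ or $\ccc$ at one end, so $u>0$ by Lemma \ref{edges}(4). From $\ccc>\aaa>\bbb$ and the triangle $ABD$ we get $a<b<BD<2a$. Hence some $b$-edge is a base edge at a half vertex $H$.

Let $e$ be the edge through $H$, and $e'$ the other base edge. One end of $e$ lies inside the $b$-edge and is a half vertex. So the other end of $e$ is a corner $\aaa$ or $\ccc$, as is the far end of $e'$. These two ends are not half vertices, so they coincide. Therefore $e$ is longer than $e'$, the corners at the common end are $\aaa$, and $e'$ is an edge $BA$.

The remaining edges from $H$ end at full vertices, so they are matched. Hence $H$ has an odd number of $\ddd$, and its corners are $\ddd,\bbb,\bbb$ in this order. The edge $BA$ of the middle corner is matched with $DC$ or $BC$. Then $\aaa$ meets $\ccc$, a contradiction.

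\subsection*{Case 6. $(\aaa,2\ddd,2\aaa,\ddd)$, $\aaa,\ddd<\frac12$}
By Case 1 and relabeling we may assume $\aaa<\ddd$. We have $a<b$ and $\aaa+\ddd>\frac23$, so $\aaa>\frac16$. Say that the vertex $\aaa^p\bbb^q\ccc^r\ddd^s$ has \emph{type} $(i,j)=(p+2r,s+2q)$. Its angle sum is $i\aaa+j\ddd$. Over the whole tiling, both $i$ and $j$ sum to $3f$.

A half vertex has type $(2,1)$, $(3,0)$, $(4,0)$ or $(5,0)$. Hence some full vertex has $j>i$, and its type is $(0,5)$, $(1,4)$ or $(2,3)$. Solving the twelve pairs of equations subject to our inequalities gives
\[
(\aaa,\ddd)=(\tfrac13,\tfrac25),\ (\tfrac27,\tfrac37),\ (\tfrac13,\tfrac49),\ (\tfrac13,\tfrac5{12}),\ (\tfrac14,\tfrac7{16}),\ (\tfrac3{10},\tfrac25).
\]
The first two are the new tiles with $f=20$ and $f=28$. We exclude the other four.

\subsubsection*{Subcase $(\frac13,\frac49)$}
Here $f=12$, and the only type with $j>0$ is $(2,3)$. So there are $12$ such vertices, each with a mismatch. Lemma \ref{count} gives $h\le4$, contrary to Lemma \ref{edges}(1).

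\subsubsection*{Subcases $(\frac13,\frac5{12})$ and $(\frac14,\frac7{16})$}
The only type with $j>0$ is $(1,4)$, that is, $\aaa\bbb^2$, $\aaa\bbb\ddd^2$ or $\aaa\ddd^4$. Since $\bbb$ and $\ddd$ appear equally often, $\aaa\bbb^2$ is a vertex. Its $b$-edge is unmatched and has full vertices at both ends. So $b=2a$, which is false.

\subsubsection*{Subcase $(\frac3{10},\frac25)$}
Here $f=40$ and $b\ne2a$. The half vertices are $\ccc\ddd$ and $\aaa^2\ddd$. The full vertices have type $(4,2)$ or $(0,5)$. We call those of the second type \emph{black}; they are $\bbb^2\ddd$, $\bbb\ddd^3$ and $\ddd^5$. Summing $2j-i$ shows that there are $12$ black vertices. We will assign two pairs of corners $\aaa$ to each, with all the pairs disjoint. This is a contradiction, because $48>40$.

We first prove the following.
\begin{itemize}
\item[$(*)$] If $B$ and $D$ of a tile are both black, then its edge $BC$ is matched with an edge $BA$.
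\end{itemize}
Indeed, each of the edges $BC$ and $DC$ faces an edge of a corner $\bbb$ or $\ddd$. So each neighbor of the corner $\ccc$ is $\aaa$, $\ccc$ or a straight angle. This rules out the half vertex $\ccc\ddd$. Thus $C$ has type $(4,2)$, and both neighbors are $\aaa$, which proves $(*)$.

Call a tile \emph{special} if its $D$ is black and its $b$-edge is unmatched. Every black vertex is the $D$ of a special tile. By Lemma \ref{edges}(2), the $b$-edge of a special tile is a base edge at $A$, which is a half vertex $\aaa^2\ddd$. Since $B$ is not a half vertex, $AB$ is matched with the $a$-edge of the middle corner at $A$. If this corner is $\aaa$, then $B$ is the vertex $\bbb^2\ddd$. By $(*)$, both neighbors of the corner $\bbb$ are then $\bbb$, which is impossible. So the corners at $A$ are $\aaa,\ddd,\aaa$ in this order. Moreover, the vertex $B$ contains $\ccc$ and is not black.

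Assign the two corners $\aaa$ at $A$ to the black vertex $D$. These pairs are disjoint, and none of their corners has $\aaa$ or $\ccc$ as a neighbor. If a black vertex has received only one pair, we assign a second one as follows.
\begin{enumerate}
\item[(i)] If it is $\bbb\ddd^3$ or $\ddd^5$, then it has a matched $b$-edge. Take the two corners $\aaa$ at the far end.
\item[(ii)] If it is $\bbb^2\ddd$ and the two $\bbb$ meet along $BA$ and $BA$, take the two corners $\aaa$ at the far end.
\item[(iii)] If they meet along $BA$ and $BC$, then the far end has neighboring corners $\aaa,\ccc$. This vertex has exactly two $\aaa$ and one $\ccc$. Take its two $\aaa$.
\item[(iv)] If they meet along $BC$ and $BC$, then one of their edges $BA$ is matched with $DC$ of the special tile. Again take the two $\aaa$ of the vertex at the far end.
\end{enumerate}
These pairs do not lie at half vertices with corners in the order $\aaa,\ddd,\aaa$. Pairs given by the same rule to different black vertices are disjoint. Rule (ii) cannot use a vertex of (iii) or (iv), since there one of the two edges $AB$ faces an edge of $\ccc$. If (iii) and (iv) used the same vertex, then a special tile would have black $B$.

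Finally, suppose that a pair from (i) meets a pair from (ii), (iii) or (iv). Then a tile whose edge $BA$ is used in the latter rule has black $B$ and black $D$. Its edge $BC$ faces an edge of $\ddd$ in (ii) and (iii), and faces $BC$ in (iv). This contradicts $(*)$, and finishes the convex case.

\section{Concave case $\aaa>1$}\label{seca}

We prove that $f$ is even, and that the tile satisfies (1) or (3) of Theorem \ref{concave} up to relabeling. Put
\[
\rho=2-\aaa=\bbb+\ccc+\ddd-\eee.
\]
By Lemma \ref{ineq}, we have $b<a$, $\ddd<\bbb<\ccc$, $\rho>\ddd$ and $\rho+\ccc>1$.

The far end of an edge $DA$ is reflex, so $DA$ cannot face an $a$-edge or another $DA$. Hence either it is matched with an edge $AD$, or it is a base edge at $D$. This has two consequences.
\begin{itemize}
\item Exactly $u$ reflex vertices have no $\ddd$, and the others have exactly one.
\item The other $u$ corners $\ddd$ lie at half vertices, at most two at each. In particular $u\le2h$.
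\end{itemize}
An unmatched $b$-edge lies at an end of its fault at $A$, but not at $D$. Each end of a fault has exactly one $b$-edge. So $u$ is the number of ends of faults. It follows that $u$ and $f$ are even.

If $\bbb=\eee$ or $\ccc=\eee$, we have (1). So assume $\bbb,\ccc\ne\eee$. Since $\rho<\bbb+\ccc+\ddd$, a reflex vertex containing $\ccc$ is $\aaa\bbb\ccc$, $\aaa\ccc^2$ or $\aaa\ccc$.

\subsection*{Case 1. No reflex vertex contains $\ccc$}
By Lemma \ref{free}(1), $\ccc<\eee$, so $\rho<\bbb+\ddd$. Every reflex vertex is therefore $\aaa\bbb$. Then $u=f$, $h>0$ and $\ccc>\frac12$. Lemma \ref{free}(2) gives $f\le5$. So $f=4$, and we have (3).

\subsection*{Case 2. $\aaa\bbb\ccc$ or $\aaa\ccc^2$ is a vertex}
Then $u>0$, and $\rho>\ccc+\ddd$. So every reflex vertex has at least two corners among $\bbb,\ccc$, and none is left for the free vertices. A half vertex must be $\ddd^2$. But then $\rho>2\ddd=1$, a contradiction.

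\subsection*{Case 3. $\aaa\ccc$ is a vertex}
If $f=4$, we have (3) after relabeling. Suppose $f\ge6$. We have $\ccc>\frac12$ and $\bbb+\ddd=\eee$. Let $m$ be the number of vertices $\aaa\ccc$, so that $1\le m\le u\le2h$. Let $n=f-m$. By Lemma \ref{free}(2), $n\le6-\frac h2$.

Since $\ddd<\bbb$, the other $n$ reflex vertices are all the same. They are $\aaa\bbb^k$ or $\aaa\bbb^k\ddd$, with $k\ge2$. In the second case $1>\ccc\ge2\bbb+\ddd>\frac32\eee$, so $f\ge8$.

\subsubsection*{Subcase $h=2$}
Since $u\le4<f$, the other reflex vertices are $\aaa\bbb^k\ddd$, and $m=u$. As $f=u+n\le9$ and $u$ is even, we get $f=8$ and $u=n=4$. Then $k=2$, all $\bbb$ are at reflex vertices, $\ccc=1-\ddd$ and $\ddd<\frac14$. Each half vertex is $\ddd^2$ or $\ccc\ddd^2$, but neither sums to $1$.

\subsubsection*{Subcase $h=4$}
There is no free full vertex, so no vertex has two $\ccc$. Consider two neighboring corners, each of which is $\bbb$ or $\ddd$. They meet along matched $a$-edges, whose far ends are $\aaa$ or $\ccc$. The far end is therefore a vertex $\aaa\ccc$. Such a vertex has only one pair of matched edges, so there are at most $m$ of these neighboring pairs.

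It follows that the $2f$ corners $\bbb,\ddd$ form at least $2f-m$ maximal runs of consecutive corners. The number of runs is $n+4+r$, where $r\le n\le4$ counts the half vertices with a corner $\ccc$ that is not outermost. Hence
\[
f\le4+r\le4+n\le8.
\]
If the other reflex vertices are $\aaa\bbb^k\ddd$, then $f=8$ and $n=m=4$. They contain at least $8>m$ neighboring pairs, a contradiction. So they are $\aaa\bbb^k$, and $u=f$, $\ccc=k\bbb$.

If $f=6$, then two half vertices have different numbers of $\ddd$. So $\ddd$ or $2\ddd$ is a multiple of $\bbb$, which gives $\bbb=2\ddd=\frac49$. But $1$ is not a multiple of $\frac29$, so there is no half vertex.

If $f=8$, then $n=4$ and $k=2$, so $\ccc=2\bbb$ and $\ddd=\frac12-\bbb$. Equation \eqref{e3} becomes
\[
\sin\tfrac{3\bbb-1}2=(1+2\cos2\bbb)\sin\tfrac\bbb2 .
\]
Comparing signs gives $\bbb=\frac13$, and the tile is $(8,2,4,1)/6$. All eight base edges are $b$-edges. The edge through a half vertex cannot pass beyond the reflex end of a base edge. It cannot stop short of that end either, because it would then be a base edge itself, and so a $b$-edge with both ends at half vertices. Hence $a=2b$, which is false by the appendix.

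\section{Concave case $\bbb>1$}\label{secb}

Now put
\[
\rho=2-\bbb=\aaa+\ccc+\ddd-\eee.
\]
By Lemmas \ref{edges}, \ref{ineq} and \ref{free}, we have $\aaa<\ccc$, $\aaa<\ddd$, $\rho+\ddd>1$ and $u\le h\le4$. At most $u$ vertices have one $\aaa$ and no $\ddd$, and at most $u$ have one $\ddd$ and no $\aaa$.

\begin{lemma}\label{lead}
At any vertex, the number of $\aaa$ exceeds the number of $\ddd$ by at most $2$. If the excess is $2$, then some vertex contains at least two $\ddd$.
\end{lemma}
\begin{proof}
Each corner $\aaa$ or $\ccc$ has one edge with far end $\bbb$. Such an edge cannot face a $b$-edge or another such edge. So it is a base edge, or faces one of the other $a$-edges. There is one of these for each $\ccc$ and each $\ddd$. In addition there may be two edges of $\bbb$ or two base edges, but not both. This gives the bound. In the case of equality all these places are taken, and the $b$-edges face each other. Then two corners $\aaa$ share a $b$-edge, whose far end has two $\ddd$.
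\end{proof}

\begin{lemma}\label{even}
If $b<3a$, then $f$ is even.
\end{lemma}
\begin{proof}
If every fault has an even number of $b$-edges, then $u$ and $f$ are even. Otherwise, comparing the rows of a fault gives $pa=qb$ with $q$ odd, $q<p<3q$ and $p+q\le6$. Hence $b=2a$. Then every fault has an even number of $a$-edges, so $3f$ is even.
\end{proof}

\subsection*{Case 1. $\rho=\ccc$ or $\rho=\aaa+\ddd$}
These give (2) and (1) of Theorem \ref{concave}, once we know that $f$ is even. If $b\le1$, then $b<3a$ by the triangle inequality, and Lemma \ref{even} applies. If $\rho=\ccc$, then $b=1$ by \eqref{e6}.

Suppose that $\rho=\aaa+\ddd$ and $f$ is odd. Then $\ccc=\frac4f$ cannot fill a vertex alone. By Lemma \ref{free}(1) it appears at a reflex vertex, so $\bbb+\ccc\le2$. Also $2\rho>\rho+\ddd>1$, so $\cos\bbb<0$. Now \eqref{e6} gives $\sin b\ge0$. Thus $b\le1$, a contradiction.

From now on we assume $\rho\ne\ccc$ and $\rho\ne\aaa+\ddd$.

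\subsection*{Case 2. $\rho<\aaa+\ddd$ and $\rho\ne\ddd$}
No reflex vertex contains $\ddd$. So $\ddd\le\eee$ and $\rho\le\aaa+\ccc$. By Lemma \ref{lead}, the reflex vertices are all $\aaa\bbb$, all $\aaa^2\bbb$, or all $\aaa\bbb\ccc$. The second option needs too many $\aaa$. Hence $f\le u\le h$, and $h=4$. The half vertices have at least $8$ corners, which forces $f=4$ and the option $\aaa\bbb$. Then $1=\ccc+\ddd>\aaa+\ddd=\rho+\ddd$, a contradiction.

\subsection*{Case 3. $\rho=\ddd$}
We have $\ddd>\frac12$ and $\aaa+\ccc=\eee$. Equation \eqref{e3} becomes $\sin(\frac\ccc2-\aaa)=(1+2\cos\ddd)\sin\frac\ccc2$. Therefore
\begin{equation}\label{sign}
\operatorname{sign}(\ccc-2\aaa)=\operatorname{sign}(\tfrac23-\ddd).
\end{equation}
If $f=3$, then $\aaa+\ccc>1$ and $\ccc>\frac23$. The three $\ccc$ lie at free full vertices, and need two of them. Then $h=0$, although $f$ is odd, a contradiction. If $f=4$, we have (3) of Theorem \ref{concave}. Suppose that $f\ge5$ and that the tile is not $(1,8,2,4)/6$.

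Let $m\le u$ be the number of vertices $\bbb\ddd$, and $n=f-m$. Lemma \ref{free}(2) gives $n\le6-\frac h2$, so $f\le8$. The other $n$ reflex vertices are $\aaa^i\bbb\ccc^j$, where
\[
\ddd=i\aaa+j\ccc,\qquad i\le2,\qquad i+j\ge2.
\]
If $\ccc=2\aaa$, then $\ddd=\frac23$ and $\aaa=\frac4{3f}$, so $f\in\{5,6,7\}$ by our assumption. In that case $h=0$, and $\ddd$ is not an even multiple of $\aaa$. Two different pairs $(i,j)$ would have $i=0$ and $i=2$, and would force $\ccc=2\aaa$. So the $n$ vertices have the same $(i,j)$.

If $h\le2$, then $n\ge3$ and $2n>f$. This gives $i=j=1$, and then $n\le u\le2$, a contradiction. Thus $h=4$, $\ccc\ne2\aaa$, and no vertex has two $\ddd$. By Lemma \ref{lead}, $i\le1$.

Substitute $\ddd=i\aaa+j\ccc$ into the angle sums of the four half vertices. We get four equations $p\aaa+q\ccc=1$, in which the values of $p$ sum to $f$, and so do the values of $q$. By Lemma \ref{lead}, $p\le2+i$ if the vertex contains $\ddd$, and $p\le1$ otherwise.

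\subsubsection*{Subcase: the four equations are not all the same}
Since $\aaa<\ccc\ne2\aaa$, different equations have values of $p$ that differ by $3$. So each $p$ is $0$ or $3$, $i=1$ and $f=6$. The equation with $p=0$, together with $\frac13<\ccc<\frac23$, gives $\ccc=\frac12$. Then $\aaa=\frac16$ and $\ddd=\frac23$, contrary to \eqref{sign}.

\subsubsection*{Subcase: the four equations are the same}
Then $f=8$ and $p=q=2$. Every half vertex contains $\ddd$, so $n=m=4$. Since $\ddd>\frac12=\aaa+\ccc$, we have $j=2$. If $i=0$, then \eqref{sign} gives $\ccc=\frac13=2\aaa$, which is excluded. So $i=1$, and the angles are $(\aaa,1+\aaa,\frac12-\aaa,1-\aaa)$ with $\aaa<\frac14$.

The four vertices $\bbb\ddd$ and the four vertices $\aaa\bbb\ccc^2$ account for both ends of every unmatched $b$-edge. Each of these four edges contains just one half vertex, so $b=2a$. Now \eqref{e1} and \eqref{e2} give
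\[
\cos a=\tan^2\tfrac\aaa2,\qquad \cos a\sin\aaa\,(3-\sin\aaa)=\cos^2\aaa.
\]
In the second equation the left side is less than $\frac15\cdot2$, and the right side exceeds $\frac12$. This is a contradiction.

\subsection*{Case 4. $\rho>\aaa+\ddd$ and $\rho\ne2\ddd$}
Give each corner $\bbb$ weight $0$ and each corner $\ccc$ weight $2$. Give a corner $\aaa$ or $\ddd$ weight $1$ if its $b$-edge is matched, and weight $2$ otherwise. The total weight is $4f+2u\le4f+8$, and every vertex has even weight.

By the assumptions on $\rho$, every reflex vertex has weight at least $4$. So does every free full vertex, and a half vertex has weight at least $2$. The total is therefore at least $4f+8$, and equality holds throughout. In particular $u=h=4$, and every half vertex has weight $2$.

Since $\aaa+\ddd<1$, every half vertex is $\ddd^2$, with both base edges $DC$. An unmatched $b$-edge therefore lies along two edges $DC$, and both of its ends contain $\ccc$. These ends are reflex vertices of weight $4$, so they are $\aaa\bbb\ccc$ and $\bbb\ccc\ddd$. This contradicts $\aaa<\ddd$.

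\subsection*{Case 5. $\rho=2\ddd$}
We have $\frac13<\ddd<\frac12$ and $\aaa+\ccc=\ddd+\eee$. Equation \eqref{e3} becomes
\begin{equation}\label{e7}
\sin(\tfrac\ccc2-\aaa)=2\cos\ddd\sin\tfrac\ccc2,
\end{equation}
so $\ccc>2\aaa$. Since $\ccc>\eee$, some reflex vertex contains $\ccc$. By Lemma \ref{lead} and $2\ddd<2\aaa+2\ccc<3\ccc$, it is one of those in the four subcases below. The subcases exclude each other, since $\aaa+\ccc<2\aaa+\ccc<2\ccc<\aaa+2\ccc$. A reflex vertex without $\ccc$ is $\bbb\ddd^2$, $\aaa^2\bbb\ddd$ or $\aaa^3\bbb\ddd$.

\subsubsection*{Subcase $\aaa\bbb\ccc$}
Here $\ddd=\eee$, so $f>8$. At most $u\le4$ reflex vertices contain $\ccc$. The others number more than $\frac f2$, so they are not all $\bbb\ddd^2$. Hence $\ddd\ge2\aaa$, and $\ccc=2\ddd-\aaa>\frac12$. Lemma \ref{free}(2) gives $f\le u+6-\frac h2\le8$, a contradiction.

\subsubsection*{Subcase $\aaa^2\bbb\ccc$}
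Here $\ccc=\frac8f$. At least $\frac f2$ corners $\ccc$ lie at free vertices, so they fill these vertices, and $4$ divides $f$. By \eqref{e7},
\[
\tan\ddd\cos\ccc=\sin\ccc-2\sin\tfrac\ccc2<0.
\]
Thus $\frac12<\ccc<1$ and $f=12$. The same equation then gives $\ddd=\frac13$, a contradiction.

\subsubsection*{Subcase $\bbb\ccc^2$ or $\bbb\ccc\ddd$}
Here $\ccc=\ddd$ and $\aaa=\eee<\frac14$. By Lemma \ref{lead}, $\aaa$ cannot fill a vertex alone. So it appears at a reflex vertex, by Lemma \ref{free}(1). Since $\ddd>2\aaa$, we get $\ddd=3\aaa$. Then \eqref{e7} becomes $2\cos3\aaa\,(1+2\cos\aaa)=1$, with $\aaa=\frac4f<\frac16$. The left side increases with $f$, and equals $0.96\ldots$ for $f=27$ and $1.24\ldots$ for $f=28$. So there is no solution.

\subsubsection*{Subcase $\aaa\bbb\ccc^2$}
Here $\aaa=\frac8f$, so $\frac{16}f<\ccc<\ddd<\frac12$ and $f>32$. At most $2u\le8$ corners $\ccc$ lie at reflex vertices. The others sum to more than $4$, contrary to Lemma \ref{free}.

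This completes the proof of Theorem \ref{concave}.

\section{Concave quadrilaterals with rational angles}\label{rat}

To finish the proof of Theorem \ref{main}, we find the rational tiles in Theorem \ref{concave}. In (1) we have $f\ge6$, and the earth map tiling is edge-to-edge with all degrees $\ge3$. So the tile is in Table \ref{list} by \cite{lw}. The tiles in (2) are the half lunes of Section \ref{constr}, and (4) is in the table. It remains to treat (3).

\subsection*{Case 1. $\bbb+\ddd=2$ and $\aaa+\ccc=1$}
Equation \eqref{e3} becomes $1+2\cos\ccc=-(1+2\cos\ddd)$. The common value is an algebraic integer, and all its conjugates lie in $[-1,3]\cap[-3,1]=[-1,1]$. So it is $0$ or $\pm1$. As no angle is straight, it is $0$. Hence $\ccc=\frac23$ and $\{\bbb,\ddd\}=\{\frac23,\frac43\}$. Lemma \ref{ineq}(2), relabeled, excludes $\ddd>1$ with $\bbb=\ccc$. So $\bbb=\frac43$, and the tile is a half lune.

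\subsection*{Case 2. $\aaa+\bbb=2$ and $\ccc+\ddd=1$}
If $\bbb>1$, then Lemma \ref{ineq}(3) gives $\aaa+\bbb<\ccc+1+\ddd=2$. So $\aaa>1$ and $\ddd<\bbb<\ccc<1$. Put $s=\frac{\bbb+\ccc}2\in(\frac12,1)$ and $d=\frac{\ccc-\bbb}2\in(0,\frac12)$. Equation \eqref{e3} becomes
\[
\cos s=\cos2s\cos d.
\]
By Myerson's theorem \cite{mg}, in the form of \cite[Proposition 14]{lw}, the only rational solution of $\sin x=\sin y\sin z$ with $0<x,y,z<\frac12$ is $x=\frac16$, $y=z=\frac14$. So $|\cos s|=\frac12$ and $|\cos2s|=\frac1{\sqrt2}$, which is impossible.

Together with Sections \ref{constr} and \ref{convex}, this proves Theorem \ref{main}.

\section*{Appendix: Numerical geometric data}

The following values come from \eqref{e1} and \eqref{e4}, rounded to three decimals.
\begin{center}
\begin{tabular}{c|r|r|l}
$(\aaa,\bbb,\ccc,\ddd)$&$\cos a$&$\cos b$&comparison\\ \hline
$(2,3,3,2)/4$&$0.586$&$-0.207$&$\cos2a\approx-0.314$, so $b\ne2a$\\
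$(4,10,8,5)/12$&$0.752$&$0.027$&$\cos2a\approx0.132$, so $b\ne2a$\\
$(4,14,8,7)/16$&$0.920$&$0.706$&$\cos2a\approx0.692$, so $b\ne2a$\\
$(3,8,6,4)/10$&$0.886$&$0.555$&$\cos2a\approx0.570$, so $b\ne2a$\\
$(8,2,4,1)/6$&$-0.155$&$0.691$&$\cos2b\approx-0.046$, so $a\ne2b$
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{aehj} C.~Adams, C.~Edgar, P.~Hollander, L.~Jacoby. The rest of the tilings of the sphere by regular polygons. arXiv:2101.10743.
\bibitem{clw} W.~Chen, J.~Liang, E.~Wang. Non-side-to-side tilings of the sphere by congruent triangles with any irrational angle. Preprint.
\bibitem{cl} H.~M.~Cheung, H.~P.~Luk. Rational angles and tilings of the sphere by congruent quadrilaterals. arXiv:2204.02748.
\bibitem{cly} H.~M.~Cheung, H.~P.~Luk, M.~Yan. Tilings of the sphere by congruent quadrilaterals or triangles. arXiv:2204.02736.
\bibitem{ck} K.~Coolsaet. Spherical quadrangles with three equal sides and rational angles. \emph{Ars Math. Contemp.} 12 (2017), 415--424.
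\bibitem{d} R.~J.~MacG.~Dawson. Tilings of the sphere with isosceles triangles. \emph{Discrete Comput. Geom.} 30 (2003), 467--487.
\bibitem{dd} R.~J.~MacG.~Dawson, B.~Doyle. Tilings of the sphere with right triangles I, II, III. \emph{Electron. J. Combin.} 13 (2006), R48 and R49; 14 (2007), R48.
\bibitem{lqwx} Y.~Liao, P.~Qian, E.~Wang, Y.~Xu. Tilings of the sphere by congruent quadrilaterals III: edge combination $a^3b$ with general angles. arXiv:2206.15342.
\bibitem{lw} Y.~Liao, E.~Wang. Tilings of the sphere by congruent quadrilaterals II: edge combination $a^3b$ with rational angles. arXiv:2205.14936.
\bibitem{mg} G.~Myerson. Rational products of sines of rational angles. \emph{Aequationes Math.} 45 (1993), 70--82.
\bibitem{th} W.~P.~Thurston. \emph{The Geometry and Topology of Three-Manifolds}. Lecture notes, Princeton University.
\bibitem{wy1} E.~Wang, M.~Yan. Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$. \emph{Adv. Math.} 394 (2022), 107866.
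\bibitem{wy2} E.~Wang, M.~Yan. Tilings of the sphere by congruent pentagons II: edge combination $a^3b^2$. \emph{Adv. Math.} 394 (2022), 107867.
\end{thebibliography}

\end{document}
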